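\documentclass[doublecol]{epl2}
\usepackage{amsmath,amssymb}

\title{Exact dynamics of a trapped impurity at the sound barrier of a Luttinger liquid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract{
The semi-classical mass and potential shifts of a trapped impurity in a Luttinger liquid diverge when the impurity reaches the speed of sound. We solve the quantum problem in this region, where perturbation theory fails even at weak coupling, for any ratio of the trap force to the polaronic force scale. The Hamiltonians for different forces are unitarily equivalent through the quantum Korteweg--de Vries flow, and the strong force limit is solvable. This gives in closed form the probability that the impurity breaks through the sound barrier, at zero and at finite temperature. At zero temperature the impurity ends up in a subsonic soliton with probability one, and the energy it radiates on the way follows a Gumbel law. We deduce the frequency and the damping of large oscillations in a shallow trap.
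}

\begin{document}
\maketitle

Cold atom experiments can follow an impurity through a one-dimensional quantum liquid in real time, at speeds that reach and exceed the sound velocity $u$ \cite{Catani,Horvath}. A trapped impurity with enough energy meets the sound barrier in every oscillation, and a theory of its motion has to say what happens there.

Bonart and Cugliandolo \cite{BC} modelled the bath as a Luttinger liquid (LL), and the impurity as a polaron of velocity $v$ carrying a classical density cloud. From the energy radiated upon acceleration they obtained a mass shift proportional to $(1-v^2/u^2)^{-2}$. From the force on the cloud they obtained a shift of the spring constant proportional to $(v^2-u^2)^{-1}$. Both diverge at $v=u$. Their damping rate, like other results based on quantum Brownian motion \cite{BC2,Peotta,Lampo}, rests on an expansion in the impurity displacement. Other theories of driven polarons assume nearly adiabatic motion \cite{Schecter,LGC}, independent scattering events \cite{GLC,Lychkovskiy}, or a mean-field bath \cite{Wilson,Grusdt,Majumdar}.

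In this Letter we treat the passage through $v=u$ in the model of \cite{BC} without these assumptions. We (a) show that the statistics of the passage depend on the force only through a change of scale, (b) compute them for a strong force, (c) test the outcome in the opposite limit, and (d) apply it to oscillations in the trap.

The Hamiltonian of an impurity of mass $M$ is
\begin{align}
\hat{\mathcal H}={}&\frac{\hat p^2}{2M}+\frac{\kappa}{2}\hat q^2+\int\! dk\,\hbar u|k|\,b_k^\dagger b_k\nonumber\\
&+\hbar w\,\delta\rho(\hat q)+\frac{\kappa}{2}\int\! dx\,x^2\,\delta\rho(x).
\label{model}
\end{align}
The right-moving part of the density fluctuation is given by
\begin{equation}
w\,\delta\rho_R(x)=\lambda\int_0^\infty\! dk\,\sqrt k\,\big(b_ke^{ikx}+{\rm h.c.}\big),
\end{equation}
with $\lambda=w\sqrt K/2\pi$ and $K$ the Luttinger parameter. The left-moving part is its mirror image. As in \cite{BC}, $u$ and $K$ are uniform, only forward scattering is kept, and the coupling is smoothly cut off at a frequency $\omega_c$. A supersonic impurity emits phonons at the golden rule rate $2g$, where
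\begin{equation}
g=2\pi M\lambda^2/\hbar=MKw^2/2\pi\hbar .
\end{equation}

The expansion parameter of this model is $\lambda/(u-v)$. Perturbation theory therefore fails in the \emph{sonic region} $|u-v|\lesssim|\lambda|$, however small $\alpha=|\lambda|/u$ may be. If $F$ is the trap force in that region, the motion is governed by $f=\hbar F/M^2|\lambda|^3$, and it is adiabatic only for $f\ll1$. We take $\alpha\to0$ at \emph{arbitrary} fixed $f$, with $\hbar\omega_c\gtrsim Mu^2$, and keep all orders in $\lambda/(u-v)$. The impurity arrives from the subsonic side, and $T=0$ unless stated otherwise. We find the following.

(I) The probability that the impurity \emph{breaks through} to an excess momentum $p=M(v-u)$ far beyond the sonic region, leaving a momentum $N$ in phonons, is
\begin{equation}
d\mathcal P=e^{-2gp/F}\Big[\delta(N)+\frac gF\,e^{-gN/F}\Big]dN .
\label{escape}
\end{equation}

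(II) At temperature $T$, with $\theta=gk_BT/uF<1$, the total probability of a breakthrough is
\begin{equation}
\mathcal P=2\,\frac{\Gamma(1+\theta)^3\,\Gamma(1-\theta)}{\Gamma(1+2\theta)}\;e^{-2gp/F}.
\label{thermal}
\end{equation}

(III) With probability one the impurity is eventually \emph{captured} in a subsonic soliton of mass $M^*=\pi^2M\lambda^4/(u-v)^4$. By the time its binding energy $|\varepsilon|$ is large, it has radiated the energy
\begin{equation}
uN=\frac{uF}{g}\Big[\mathcal G+\ln\frac{|\varepsilon|}{\hbar g}+{\rm const}\Big].
\label{gumbel}
\end{equation}
Here $\mathcal G$ is a Gumbel variable, ${\rm Prob}(\mathcal G<x)=\exp(-e^{-x})$.

(IV) Let $\Omega=\sqrt{\kappa^*/M}$, with $\kappa^*$ given in eq.~(\ref{kappa}) below. An impurity released from rest at a distance $v_0/\Omega$, with $v_0>u$, oscillates at the frequency
\begin{equation}
\Omega^*=\frac{\pi\Omega/2}{\arcsin(u/v_0)+\sqrt{v_0^2/u^2-1}} .
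\label{freq}
\end{equation}
The energy $\Delta E$ lost in one period satisfies
\begin{equation}
\langle\Delta E\rangle\simeq\frac{8uF}{3g}\ln\frac1\alpha,\qquad
{\rm Var}\,\Delta E=\frac{2\pi^2}{3}\Big(\frac{uF}{g}\Big)^2,
\label{loss}
\end{equation}
with $F=M\Omega\sqrt{v_0^2-u^2}$. The mean is given to logarithmic accuracy.

None of these expressions contains the cutoff, and each holds for all $f$.

\emph{The potential renormalization and the sonic region}.
The compression energy of the LL is $(\pi\hbar u/2K)\int dx\,\delta\rho^2$. The shift $\delta\rho\to\delta\rho-K\kappa x^2/2\pi\hbar u$ therefore removes the last term of (\ref{model}) and replaces the impurity spring constant by
\begin{equation}
\kappa^*=\kappa\,(1-Kw/\pi u).
\label{kappa}
\end{equation}
This is the usual buoyancy \cite{Schecter}. In the present model it is exact at every velocity, and it agrees with the formula of \cite{BC} at $v=0$.

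We now pass to the frame moving at velocity $u$. Right-moving phonons have zero energy there, and left-moving ones have energy $2\hbar u|k|$. The sonic region involves momenta $M|\lambda|$ and energies $M\lambda^2$, so the left movers are off resonance by a factor $1/\alpha$. They shift the energy by $2M\lambda^2\ln(u+v)+{\rm const}$, which varies only by $O(\alpha)M\lambda^2$ across the region. The relative change of the trap force during the passage is also $O(\alpha)$. In units $\hbar=2M=1$ we are left with
\begin{equation}
H=p^2+J(x)-Fx,\qquad J=w\,\delta\rho_R ,
\label{sonic}
\end{equation}
where $x$ and $p$ refer to the moving frame. In these units $g=\pi\lambda^2$ and $[J(x),J(x')]=-2ig\,\delta'(x-x')$. The phonon momentum is $N=\frac1{4g}\int dx:\!J^2\!:$. The cutoff only adds a constant to $H$, and we send it to infinity.

We need two limits of the polaron energy $\varepsilon(P)$ at $F=0$ and total momentum $P=p+N$. For large negative $P$, up to a constant,
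\begin{equation}
\varepsilon(P)=P^2+\lambda^2\ln(-P)+\frac{\pi^2\lambda^4}{48P^2}+\dots
\label{pert}
\end{equation}
Indeed, with $D(k)=k(k-2P)$ and $D_i=D(k_i)$, the second order is $-\lambda^2\int dk\,k/D(k)$. The fourth order is
\begin{align}
&\lambda^4\!\int\! dk_1dk_2\,\frac{k_1^2k_2^2\,(D_1+D_2)}{D_1^2D_2^2\,D(k_1+k_2)}\nonumber\\
&=\frac{\lambda^4}{4P^2}\bigg\{1-4\!\int_1^\infty\!\!\frac{d\zeta}{\zeta(\zeta+1)^2}\Big[\frac{\zeta^2+1}{\zeta^2-1}\ln\zeta-1\Big]\bigg\},
\end{align}
where $k_1+k_2=2|P|(\zeta-1)$. Partial fractions give $\frac14-\frac{\pi^2}{48}$ for the last integral, hence $\pi^2/12$ for the braces. By dimensional analysis the higher terms of (\ref{pert}) are real multiples of $\lambda^{2l+2}/P^{2l}$. Continuing to $P>0$ through the upper half plane gives the supersonic branch, with ${\rm Im}\,\varepsilon=-g$.

For large positive $P$ the ground state is the classical soliton \cite{YO,Wilson} of the equations $i\partial_t\psi=-\psi''+J\psi$ and $\partial_tJ=-2g\,\partial_x|\psi|^2$. It has $J=-2a^2{\rm sech}^2ax$ and
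\begin{equation}
\varepsilon=-a^2,\qquad P=\frac{4a^3}{3g},\qquad u-v=\frac{g}{2a}.
\label{soliton}
\end{equation}
Its mass $dP/dv$ is the one quoted in (III). Under the force the soliton sits at $Fx=\varepsilon$. Integrating the equation for $J$ over its passage shows that it leaves a trail $J=-2g\,\partial_x(u-v)^{-1}=2\sqrt{F/|x|}$.

\emph{The equivalence of all forces}.
Set $y=Fx$, $s=p/F$, $n=N/F$, $z=k/F$ and $J(x)=Fj(y)$. Then $j(y)=\lambda\int dz\sqrt z\,(c_ze^{izy}+{\rm h.c.})$ with canonical modes $c_z$, and $j$ has the same commutator as $J$. The force now appears only as a parameter,
\begin{equation}
H=F^2s^2+Fj(y)-y .
\end{equation}
Define
\begin{align}
Q&=\tfrac23Fs^3+\tfrac12\{s,j(y)\}+Q_0,\nonumber\\
Q_0&=\frac1{12g}\int\! d\xi:\!j(\xi)^3+\tfrac F2\,j'(\xi)^2\!:\;.
\end{align}
$Q_0$ is the quantum Korteweg--de Vries (KdV) Hamiltonian. It commutes with $n$ and annihilates the vacuum. From $i[s,j]=j'$ and the field commutator we get
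\begin{align}
i[Q_0,j]&=\tfrac F6j'''-\tfrac12(j^2)',\nonumber\\
\tfrac23i[s^3,j]+\tfrac12i[\{s,j\},s^2]&=-\tfrac16j''',\nonumber\\
\tfrac12i[\{s,j\},j]&=\tfrac12(j^2)'.
\end{align}
These three lines enter $i[Q,F^2s^2+Fj]$ with weights $F$, $F^2$ and $F$, and they cancel. Since $i[Q,y]=2Fs^2+j$, we obtain
\begin{equation}
\partial_FH=-i[Q,H].
\label{lax}
\end{equation}
The Hamiltonians for all $F$ are thus unitarily equivalent, and a stationary state $H\Psi=0$ can be carried from one force to another by $i\partial_F\Psi=Q\Psi$. For a classical field, (\ref{lax}) is the Lax equation of KdV with a linear potential \cite{Lax,CD}. We use it here as a zero curvature condition, in the manner of the integrable Landau--Zener problems of \cite{Sinitsyn}.

The identity survives the removal of the cutoff. If the field at the impurity carries a smooth form factor $\varphi(z)$, the cancellation leaves a term bilinear in $j$ with kernel proportional to $F(z_1+z_2)[\varphi(z_1)\varphi(z_2)-\varphi(z_1+z_2)]$. This kernel is negligible unless one momentum is near the cutoff, where the polaron cloud has amplitude $\lambda/Fz^{3/2}$. Contracting both legs with the cloud gives zero, because the kernel is odd. Contracting one leg leaves a finite multiple of $\lambda^2j'=i[\lambda^2s/F,H]+\lambda^2/F$, with corrections that vanish at large cutoff. This is absorbed by adding multiples of $\lambda^2s/F$ to $Q$ and of $\lambda^2\ln F$ to $H$, which affects nothing below.

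Consider the scattering state in which the impurity comes from $y=+\infty$ into the phonon vacuum. It has two possible outcomes.

For $y\to+\infty$, $\Psi$ consists of an incoming subsonic wave and a decaying supersonic one. They multiply phonon states $\Phi_{\rm in}=|0\rangle$ and $\Phi_{\rm out}$, which are localized far from the impurity. In momentum space both waves have the form $\exp[-i\int ds\,\varepsilon(Fs)]$. By (\ref{lax}), the eigenvalue of $Q$ on the dressed impurity has the $s$-derivative $\partial_F\varepsilon(Fs)$. The two waves therefore solve the $F$-equation up to constant factors. These factors are phases, because $Q$ causes no decay: its emission vertex $\lambda\sqrt z\,(2s-z)/2$ vanishes at the resonance $z=2s$. It follows that
\begin{equation}
i\partial_F\Phi_{\rm in,out}=Q_0\,\Phi_{\rm in,out}.
\label{flow}
\end{equation}
So $\Phi_{\rm in}$ remains the vacuum, and the norm of $\Phi_{\rm out}$ in each eigenspace of $n$ is independent of $F$.

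For $y\to-\infty$, $\Psi$ describes a deeply bound soliton with the trail $j=2/\sqrt{|y|}$. Let $n_Y$ be the integral of $:\!j^2\!:/4g$, smoothly cut off near a point $Y<0$ that the soliton has long passed. It measures the momentum left behind. The first two terms of $Q$ act at the impurity and commute with $n_Y$. The commutator $i[Q_0,n_Y]$ is the KdV momentum current at $Y$, which is of order $|Y|^{-3/2}$ on the trail. For $Y\to-\infty$ the distribution of $n_Y$ is therefore also independent of $F$.

Both distributions may now be computed at whichever force is convenient.

\emph{The strong force limit}.
For large $F$ the two waves have $s=\pm\sqrt y/F$. The outgoing wave turns into the incoming one by emitting a phonon with $z=2\sqrt y/F$, and we use this $z$ to label positions. A stationary phase evaluation gives the emission probability $g\,dz$ for the modes in $dz$, accumulated in a zone of width $\delta z\sim1/F\sqrt z$. As $F\to\infty$ the zones shrink to points, and non-resonant processes contribute only phases.

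Each slice $dz$ then couples to its own mode $c$, with $[c,c^\dagger]=1$, and acts as a beam splitter. Put $\eta^2=g\,dz$. The outgoing wave is reflected with amplitude $-i\eta c^\dagger$ and transmitted with amplitude $1-\eta^2cc^\dagger/2$. For the incoming wave the amplitudes are $-i\eta c$ and $1-\eta^2c^\dagger c/2$.

Let $R(z)$ be the operator that maps the incoming amplitude at $z$ to the outgoing one. It acts on the modes below $z$, and $R(0)$ is a phase. Summing the multiple reflections gives
\begin{align}
R(z+dz)={}&R-i\eta\,(c+c^\dagger R^2)\nonumber\\
&-\tfrac12\eta^2(cc^\dagger+c^\dagger c)R-\eta^2c^{\dagger2}R^3 .
\end{align}
Apply the $m$-th power of this operator to the vacuum, and collect the terms of order $\eta^2$ that leave the slice empty. Each of the $m$ factors contributes $-1/2$. Each of the $m(m-1)/2$ ways of emitting and reabsorbing the phonon contributes $-1$. Up to two-phonon terms of weight $dz^2$,
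\begin{align}
R(z+dz)^m|0\rangle=\big[&(1-\tfrac12\eta^2m^2)R^m\nonumber\\
&-i\eta\,m\,c^\dagger R^{m+1}\big]|0\rangle .
\label{power}
\end{align}
The factor $m^2$ is familiar from one-dimensional localization \cite{Berezinskii}. It arises because the same emissions, taken in different orders, have the same phase.

The functions $W_m(z)=\langle0|R^{\dagger m}e^{-\sigma n}R^m|0\rangle$ thus obey
\begin{equation}
\partial_zW_m=gm^2\big(e^{-\sigma z}W_{m+1}-W_m\big),\quad W_m(0)=1.
\label{birth}
\end{equation}
We need the solution obtained by iteration, since only finitely many phonons are emitted in a finite time. The term of $W_1(z)$ with $l$ phonons is
\begin{equation}
g^l(l!)^2e^{-gz}\!\!\int\limits_{z>z_1>\dots>z_l>0}\;\prod_{i=1}^ldz_i\,e^{-[\sigma+(2i+1)g]z_i}.
\end{equation}
For $z\to\infty$ the integral tends to $\prod_i\{i\,[\sigma+(i+2)g]\}^{-1}$. Gauss's summation formula then gives
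\begin{equation}
e^{gz}W_1(z)\to{}_2F_1(1,1;3+\sigma/g;1)=\frac{\sigma+2g}{\sigma+g}.
\label{gen}
\end{equation}
$W_1$ is the generating function of the outgoing flux, and $z=2p/F$. Inverting the Laplace transform yields (\ref{escape}), which by (\ref{flow}) holds for every $F$. Its first term is the survival probability expected from \cite{BE}.

To describe capture we follow the incoming wave inwards. Transmission through a slice adds the factor $1-i\eta c^\dagger R$, which changes the coefficient $m$ in the last term of (\ref{power}) to $m+1$. We start from $|0\rangle$ at $z=\infty$ and proceed by induction. The incoming wave at $z_0$ is then a superposition of configurations with $m$ phonons at $z_1>\dots>z_m>z_0$. Each is multiplied by $R(z_0)^m|0\rangle$ and has the weight
\begin{equation}
\prod_{i=1}^m g\,i^2\,e^{-g\,i^2(z_i-z_{i+1})},\qquad z_{m+1}\equiv z_0 .
\label{weights}
\end{equation}
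The outgoing wave carries one more factor $R$. The probability that a configuration is left behind for good is its net inward flux. This equals (\ref{weights}) times $W_m(z_0)-W_{m+1}(z_0)$, taken at $\sigma=0$.

For given $m$ the weight (\ref{weights}) is normalized. It says that the gaps $z_i-z_{i+1}$ equal $X_i/gi^2$, where the $X_i$ are independent exponential variables of mean one. At $\sigma=0$, eq.~(\ref{birth}) identifies $W_m(z_0)$ with the probability that $\sum_{i\ge m}X_i/gi^2>z_0$. The probabilities of all configurations hence add up to $W_0-W_\infty=1$, so capture is certain. Moreover, for $gz_0\ll1$ we have $m=1/gz_0$, with relative fluctuations of order $m^{-1/2}$. The momentum of these phonons is
\begin{equation}
\sum_{i=1}^mz_i=mz_0+\frac1g\sum_{i=1}^m\frac{X_i}{i}\;\simeq\;\frac{1+\ln m+\mathcal G}{g}.
\end{equation}
The last step uses the fact that $\sum_iX_i/i$ is distributed as the largest of $m$ exponential variables.

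At this stage the impurity is confined by a large number of phonons. As in superradiance \cite{GH}, the field is classical from here on, and the further evolution adds only a non-random amount. The cascade of emissions ends where the resonance zones merge, at $z\sim F^{-2/3}$, and contributes $g^{-1}\ln(F^{2/3}/g)$ on average. The soliton forms at $|y|\sim F^{2/3}$, and its trail adds $g^{-1}\ln(|Y|/F^{2/3})$. The force drops out of the sum, as it must. Since $Y$ is the energy of the soliton when it passed that point, we arrive at (\ref{gumbel}). A Gumbel law was found earlier, by a semi-classical argument, for a driven Dicke model \cite{Altland}.

\emph{The weak force limit}.
This limit provides an independent test. For $F\to0$ the polaron follows its dispersion relation, $y=\varepsilon(P)$. The relevant phonons have vanishing momentum $k=Fz$ and see a classical source \cite{BN}. Up to a number, their scattering matrix is
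\begin{align}
S&=\;:\!\exp\Big\{\!-i\lambda\!\int\! dz\sqrt z\,\big[I(z)c_z^\dagger+I(-z)c_z\big]\Big\}\!:\,,\nonumber\\
I(z)&=\int dP\,e^{-iz\varepsilon(P)}.
\end{align}
For capture, $P$ runs along the real axis. For a breakthrough it passes through the upper half plane onto the supersonic branch, as usual for non-adiabatic transitions \cite{Dykhne}.

The emission is Poissonian, with $\nu(z)=\lambda^2z|I(z)|^2$ phonons per unit $z$. The generating function of $n$ is therefore proportional to $\exp\int dz\,\nu e^{-\sigma z}$. It must agree with (\ref{gen}) for a breakthrough. For capture it must agree with the Gumbel generating function $\Gamma(1+\sigma/g)$, up to a shift of $n$. The two conditions require
\begin{equation}
\nu_{\rm br}=\frac{e^{-gz}-e^{-2gz}}{z},\qquad
\nu_{\rm cap}=\frac1{z\,(e^{gz}-1)} .
\label{spectra}
\end{equation}
A slow passage thus radiates, per unit $\ln k$, a Bose distribution with temperature $k_BT=uF/g$.

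Equations (\ref{spectra}) are statements about the static dispersion, and we can check them directly. Insert (\ref{pert}) in $I(z)$ and rotate the contour by $P=e^{-i\pi/4}r$. The first two terms give
\begin{equation}
|I|=\tfrac12e^{-gz/4}\big(1+e^{-gz}\big)z^{-1/2}\,\Big|\Gamma\Big(\frac{1-i\lambda^2z}{2}\Big)\Big|,
\end{equation}
that is $\nu_{\rm br}=g\,e^{-3gz/2}\cosh(gz/2)$. In this Gaussian integral $r^{-2}$ averages to $-2z$ at small $z$. The fourth order term of (\ref{pert}) therefore multiplies $\nu_{\rm br}$ by $1-g^2z^2/12+O(z^3)$, and
\begin{equation}
\nu_{\rm br}=g\,e^{-3gz/2}\big[1+g^2z^2/24+O(z^3)\big].
\end{equation}
This agrees with (\ref{spectra}). The strong force solution thus predicts correctly the coefficient $\pi^2/48$ of the static polaron energy. For capture, small $z$ is dominated by the soliton. Equation (\ref{soliton}) gives $dP/d|\varepsilon|=2\sqrt{|\varepsilon|}/g$, so $|I|^2\simeq\pi/g^2z^3$ and $\nu_{\rm cap}\simeq1/gz^2$. This again agrees with (\ref{spectra}).

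The weak force limit also settles the thermal problem. Since $Q_0$ commutes with $n$, eq.~(\ref{flow}) preserves a thermal state if $b=uF/k_BT$ is held fixed. We may then let $F\to0$, so that only the soft phonons are thermally excited. Term by term, the series (\ref{pert}) obeys $\varepsilon(-P^*)=\varepsilon(P)^*-ig$. On the breakthrough contour this implies $I(-z)=e^{gz}I(z)^*$. By Wick's theorem, the thermal average of $S^\dagger S$ exceeds its vacuum value by the exponential of
\begin{align}
&\int_0^\infty\! dz\,\lambda^2z\,\frac{|I(z)-I(-z)^*|^2}{e^{bz}-1}\nonumber\\
&\qquad=\int_0^\infty\frac{dz}{z}\,\frac{e^{gz}-3+3e^{-gz}-e^{-2gz}}{e^{bz}-1}.
\end{align}
Expanding the Bose factor and integrating, we find the factor
\begin{equation}
\prod_{l\ge1}\frac{1+2\theta/l}{(1-\theta/l)(1+\theta/l)^3},\qquad\theta=g/b .
\end{equation}
Euler's product for the Gamma function turns this into (\ref{thermal}). Because we used the series (\ref{pert}), the formula is derived to all orders in $\theta$. Its pole at $\theta=1$ marks the temperature at which the direct absorption of a thermal phonon, with weight $e^{-2bp/F}$, becomes the dominant way through the barrier.

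\emph{The oscillations in the trap}.
For $\alpha\to0$ the impurity moves harmonically as long as it is subsonic. Released from rest, it reaches $v=u$ after a time $\Omega^{-1}\arcsin(u/v_0)$. It is then at a distance $q_s=\sqrt{v_0^2-u^2}/\Omega$ from the centre, where the force is $F=\kappa^*q_s$.

By (III) it is captured there, whatever the value of $f$. It crosses the trap as a soliton, storing in its cloud a momentum of order $Mu$. Equation (\ref{soliton}) then gives $u-v=O(\alpha^{2/3})u$ and $|\varepsilon|/\hbar g\sim\alpha^{-2/3}$. The force has taken this momentum back when the soliton arrives at the mirror point, where the impurity is released. A quarter period therefore lasts $\Omega^{-1}\arcsin(u/v_0)+q_s/u$, which gives (\ref{freq}).

The release is described by (\ref{sonic}) with the opposite sign of the force. Equation (\ref{lax}) holds there with $Q\to-Q$, and for $F\to0$ the modulus $|I(z)|$ is the same as for capture. The release thus obeys the law (\ref{gumbel}) as well. There are two captures and two releases per period. They are independent, because the subsonic impurity never catches up with its earlier radiation. Each contributes a mean energy $(2uF/3g)\ln(1/\alpha)$ and a variance $(\pi^2/6)(uF/g)^2$. Adding them gives (\ref{loss}).

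\emph{Discussion.}
The divergences of \cite{BC} at $v=u$ disappear within the forward scattering model itself. According to (\ref{pert}), the mass first grows as $M[1+2\lambda^2/(u-v)^2]$. It then crosses over to the soliton value, and the velocity approaches $u$ only as the momentum tends to infinity. This saturation was known for a slowly driven classical polaron \cite{Wilson}. Here it is the certain outcome of the quantum dynamics at any $f$.

The energy radiated upon acceleration, which defined the dynamical mass shift in \cite{BC}, is now known at the sound barrier with its full distribution. At a given force its scale $uF/g$ \emph{decreases} as $1/w^2$, whereas the damping rate of the Gaussian theory grows as $w^2$.

The solution also shows that a Boltzmann equation fails for (\ref{sonic}) even at large $f$, where each single emission is perturbative. It would predict an endless sequence of independent emissions, in which every supersonic momentum is eventually reached. The interference expressed by (\ref{power}) instead limits the probability to $2e^{-2gp/F}$.

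Our derivation combines an operator identity with standard asymptotic methods: power counting, WKB waves, and a classical description of the last stage of capture. It is not a mathematically rigorous construction of the theory. It requires $\alpha\ll1$, and the thermal formula requires $k_BT<uF/g$. The gas of \cite{Catani} was much hotter, and we make no claim about those data. Phonon dispersion, backscattering and the variation of $u$ across the trap lie outside the model, as they do in \cite{BC}.

In summary, the passage of a weakly coupled impurity through the sound barrier of an LL is exactly solvable for any driving strength. The breakthrough probability, the radiated energy and the resulting oscillation law depend only on $u$, $M$, the golden rule rate, the trap and the temperature.

\end{document}
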